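\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\NN}{\mathfrak{N}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\bt}{\boldsymbol{\theta}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\eps}{\varepsilon}
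\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\esssup}{ess\,sup}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Homogenization of hyperbolic equations: a short proof]{Homogenization of hyperbolic equations\\ with periodic coefficients:\\ a short proof of the operator error estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A_\eps$ be a selfadjoint strongly elliptic second order operator in $L_2(\R^d;\CC^n)$ whose coefficients are bounded periodic functions of $\x/\eps$. Birman and Suslina approximated $\cos(\tau\A_\eps^{1/2})$ with error $O(\eps)$ in the $(H^2\to L_2)$-norm. Dorodnyi and Suslina showed that the exponent $2$ is sharp in general, and that under additional assumptions it can be lowered to $3/2$. We give a short self-contained proof of all three results, based on one Schur complement and Duhamel's formula. Analytic perturbation theory is not used. As a complement, we find a necessary and sufficient condition for the error to be $O(\eps)$ in the $(H^s\to L_2)$-norm, $3/2\le s<2$.
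\end{abstract}

\maketitle

\section*{Introduction}

This paper deals with operator error estimates in homogenization of periodic hyperbolic systems in $\R^d$. Its purpose is to simplify the proof of the main results of Dorodnyi and Suslina \cite{DSu1}.

\subsection{The class of operators}
Let $\Gamma\subset\R^d$ be a lattice with cell $\Omega$. For a $\Gamma$-periodic function $\psi$ we write $\psi^\eps(\x)=\psi(\x/\eps)$, $\eps>0$, and $\overline{\psi}$ for its mean value. In $L_2(\R^d;\CC^n)$ we study the selfadjoint operator
\begin{equation}\label{Aeps}
\A_\eps=(f^\eps)^*\,b(\D)^*g^\eps\, b(\D)\,f^\eps ,
\end{equation}
defined by its quadratic form on $\{u: f^\eps u\in H^1\}$. Here $g>0$ and $f$ are $\Gamma$-periodic matrix-valued functions of sizes $m\times m$ and $n\times n$, with $g^{\pm1},f^{\pm1}\in L_\infty$. The operator $b(\D)=\sum_{l=1}^d b_lD_l$ has constant $(m\times n)$-matrix coefficients, and
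\[
\alpha_0\mathbf 1_n\le b(\bt)^*b(\bt)\le\alpha_1\mathbf 1_n,\qquad \bt\in\Sph,\quad 0<\alpha_0\le\alpha_1 .
\]
All entries may be complex. Put $Q=(ff^*)^{-1}$ and $f_0=(\overline Q)^{-1/2}$. The effective operator is $\A^0=f_0b(\D)^*g^0b(\D)f_0$, where $g^0$ is the usual effective matrix (see Subsection~\ref{sec:eff}). The object to be estimated is
\begin{equation}\label{Jeps}
\J_\eps(\tau)=f^\eps\cos(\tau\A_\eps^{1/2})(f^\eps)^{-1}-f_0\cos(\tau(\A^0)^{1/2})f_0^{-1},\qquad\tau\in\R .
\end{equation}
For $f=\mathbf 1_n$ it is just the difference of two operator cosines.

\subsection{Operator error estimates for hyperbolic equations}
The operator-theoretic approach to homogenization is due to Birman and Suslina \cite{BSu1}. In \cite{BSu3} they applied it to nonstationary problems and proved that
\begin{equation}\label{est2}
\|\J_\eps(\tau)\|_{H^2\to L_2}\le C(1+|\tau|)\eps .
\end{equation}

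Following the work \cite{Su} on Schr\"odinger-type equations, Dorodnyi and Suslina \cite{DSu1,DSu2} found that the choice of the Sobolev space is governed by two $(n\times n)$-matrices. These are the spectral germ $S(\bt)$ and a matrix $N(\bt)$ that describes the cubic term of the dispersion relation. Let $N_0(\bt)$ be the block diagonal part of $N(\bt)$ with respect to the eigenspaces of $S(\bt)$. If $N_0(\bt_0)\ne0$ for some $\bt_0$, then $H^2$ in \eqref{est2} cannot be replaced by $H^s$ with $s<2$. If $N_0\equiv0$ and the eigenvalues of $S$ that are coupled by $N$ never meet (for instance, if $N\equiv0$), then $H^2$ can be replaced by $H^{3/2}$. Later \cite{DSu3} they improved the dependence on time in the second case:
\begin{equation}\label{est32}
\|\J_\eps(\tau)\|_{H^{3/2}\to L_2}\le C(1+|\tau|)^{1/2}\eps .
\end{equation}

These proofs use the analytic branches of eigenvalues and eigenvectors of the Bloch operators, the threshold approximations of \cite{BSu1,BSu2}, a refined expansion of the operator square root, and a division of the eigenvalues into clusters. The case $f\ne\mathbf 1_n$ takes a second round of arguments. We know of no other approach to \eqref{est32}, or to the sharpness of \eqref{est2}, for the class \eqref{Aeps}. For the classical wave equation, energy estimates have been combined with two-scale or approximate Bloch expansions in \cite{BG,LS,DGR}; see also the survey \cite{ChL}.

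\subsection{Main results of the paper}
We give a new proof of \eqref{est2}, of \eqref{est32}, and of the sharpness of \eqref{est2} (Theorems~\ref{th:gen}, \ref{th:ref}, \ref{th:sharp}). The hypotheses are those of \cite{DSu1}, and the constants depend on the same data. This covers Theorems 13.1, 13.3, 13.6, 13.9 of \cite{DSu1} (where $f=\mathbf 1_n$) and Theorems 13.10, 13.12, 13.15, 13.18 (general $f$). The proof quotes no result of homogenization theory.

The method also shows what the non-intersection assumption should be replaced with (Theorem~\ref{th:crit}). This criterion seems to be new. It is not used in the proof of the main theorems.

\subsection{Method}
Let $A(t)$ be the Bloch operator with quasimomentum $t\bt$. If the cell problem is solved at this quasimomentum rather than at zero, one obtains a corrector $Z_t$ and an $(n\times n)$-matrix $S_t=S+tN+O(t^2)$ that satisfy, on constant vectors, the \emph{exact} identity
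\[
A(t)(I+tZ_t)=t^2S_t .
\]
So $I+tZ_t$ intertwines $A(t)$ and $t^2S_t$ up to the term $t^3Z_tS_t$. This term is orthogonal to the constants, where $A(t)^{-1/2}$ is uniformly bounded. Duhamel's formula then replaces $A(t)$ by the matrix $t^2S_t$, and a second use of the same formula replaces $S_t$ by $S$. Sharpness follows by differentiating in $\eps$ at a fixed frequency. The factor $f$ is absorbed in the inner product.

The tools are classical. The abstract setting and the operators $Z,R,S,N$ come from \cite{BSu1,BSu2}. The matrix $t^2S_t$ is a Schur (Feshbach) complement. Reductions of this kind, with correctors depending on the quasimomentum, have been used for elliptic problems in \cite{CW,CKS,DGL}. Duhamel's formula appears in \cite{BSu3,DSu1}, where it is applied to $e^{-i\tau A(t)^{1/2}}$ and therefore calls for an expansion of the square root. We apply it to the second order equation, as in the energy method. The commutator equation in Theorem~\ref{th:abs} is the usual first step of Rayleigh--Schr\"odinger perturbation theory, and \eqref{DK} is the Daletskii--Krein formula. Our contribution is the observation that these tools suffice.

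\subsection{Plan of the paper}
Chapter~1 (Sections 1, 2) is abstract and contains all the estimates needed for the main theorems. Chapter~2 (Section~3) applies it to periodic operators. In Chapter~3, Section~4 proves the main theorems, Section~5 treats the Cauchy problem, and Section~6 contains the criterion.

\subsection{Notation}
We write $\D=-i\nabla$ and $H^s=H^s(\R^d;\CC^n)$. The symbol $\langle\cdot,\cdot\rangle$ is the Euclidean inner product, and $\widehat\phi$ is the unitary Fourier transform of $\phi$. The space $\widetilde H^1(\Omega)$ consists of the $\Gamma$-periodic functions of class $H^1_{\rm loc}$. The dual lattice is $\widetilde\Gamma$, its Brillouin zone is $\widetilde\Omega$, and $2r_0=\min\{|\pp|:0\ne\pp\in\widetilde\Gamma\}$. The zone $\widetilde\Omega$ contains the ball $|\kk|<r_0$.

\section*{Chapter 1. Abstract operator-theoretic scheme}

\section{Quadratic operator pencils}

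\subsection{The operators $X(t)$ and $A(t)$}
Let $X_0,X_1\colon\HH\to\HH_*$ be operators between complex Hilbert spaces, with $X_0$ closed and densely defined and $X_1$ bounded. Put $X(t)=X_0+tX_1$ and $A(t)=X(t)^*X(t)$. Let $\NN=\Ker X_0$ have finite dimension $n$, let $P$ be the orthogonal projection onto $\NN$, and let $P^\perp=I-P$. We make one assumption:
\begin{equation}\label{coer}
t\|u\|+\|P^\perp u\|\le C_*\|X(t)u\|,\qquad u\in\Dom X_0,\quad 0\le t\le t^0 .
\end{equation}
In this chapter $C$ denotes constants controlled by $C_*$, $t^0$ and $\|X_1\|$. Since $\|X(t)u\|=\|A(t)^{1/2}u\|$, the operator $A(t)$ is positive definite for $0<t\le t^0$, and
\begin{equation}\label{dual}
\|A(t)^{-1/2}P^\perp\|=\|P^\perp A(t)^{-1/2}\|\le C_* .
\end{equation}

\subsection{The operators $Z_t$, $R_t$, and $S_t$}
Put $\DD=\Dom X_0\cap\NN^\perp$, and let $0\le t\le t^0$. By \eqref{coer}, the closed operator $X(t)$ is bounded from below on $\DD$, so $X(t)\DD$ is a closed subspace. Hence, for each $\omega\in\NN$, there is a unique $Z_t\omega\in\DD$ such that
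\begin{equation}\label{cell}
R_t\omega:=X(t)Z_t\omega+X_1\omega\ \perp\ X(t)\DD .
\end{equation}
The vectors $R_t\omega$ and $-X(t)Z_t\omega$ are orthogonal projections of $X_1\omega$. Therefore $\|R_t\|\le\|X_1\|$ and $\|Z_t\|\le C_*\|X_1\|$. Define
\[
V_t=I+tZ_t\colon\NN\to\Dom X_0,\qquad S_t=R_t^*R_t\colon\NN\to\NN ,
\]
and note that $X(t)V_t=tR_t$. For $t=0$ we write simply $Z,R,S$, and we put
\begin{equation}\label{N}
N=R^*X_1Z+(X_1Z)^*R\colon\NN\to\NN .
\end{equation}

\begin{proposition}\label{pr:schur}
For $0\le t\le t^0$ we have $V_t\NN\subset\Dom A(t)$ and
\begin{gather}
A(t)V_t\omega=t^2S_t\omega,\qquad\omega\in\NN,\label{exact}\\
\|S_t-S-tN\|\le Ct^2,\qquad S_t\ge C_*^{-2}I.\label{expan}
\end{gather}
\end{proposition}

\begin{proof}
If $u\in\Dom X_0$, then $u-V_tPu\in\DD$. So \eqref{cell} gives
\[
(X(t)V_t\omega,X(t)u)=t(R_t\omega,X(t)V_tPu)=t^2(R_t\omega,R_tPu)=(t^2S_t\omega,u),
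\]
which is \eqref{exact}.

Next, let $w=(Z-Z_t)\omega\in\DD$. By the definitions of $R$ and $R_t$,
\[
R\omega+tX_1Z\omega=R_t\omega+X(t)w,
\]
and the two terms on the right are orthogonal. Take the inner product with $X(t)w$. Since $R\omega\perp X_0w$ and $\|w\|\le C_*\|X(t)w\|$, we get
\[
\|X(t)w\|^2=t(R\omega,X_1w)+t(X_1Z\omega,X(t)w)\le Ct\|\omega\|\,\|X(t)w\| .
\]
Hence
\[
(S_t\omega,\omega)=\|R\omega+tX_1Z\omega\|^2-\|X(t)w\|^2=((S+tN)\omega,\omega)+O(t^2\|\omega\|^2).
\]
This is the first inequality in \eqref{expan}, because the operators are selfadjoint. For $t>0$ the second one follows from $t\|\omega\|\le t\|V_t\omega\|\le C_*\|X(t)V_t\omega\|=C_*t\|R_t\omega\|$. It extends to $t=0$ by the first.
\end{proof}

Let $\gamma_1\le\dots\le\gamma_n$ be the eigenvalues of $S$, and let $\omega_1,\dots,\omega_n$ be corresponding orthonormal eigenvectors. Put $N_{jl}=(N\omega_l,\omega_j)$. Let $P^{(j)}$ be the orthogonal projection of $\NN$ onto $\Ker(S-\gamma_jI)$, and let $N_0$ be the sum of the blocks $P^{(j)}NP^{(j)}$ over the distinct eigenvalues.

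\section{Approximation of the operator $\cos(\eps^{-1}\tau A(t)^{1/2})$}

\subsection{Reduction to a matrix}

\begin{lemma}\label{le:duh}
Let $T$ be a positive definite selfadjoint operator in a Hilbert space, and let $T_0\ge0$ be an operator in a finite-dimensional subspace $\NN$ of that space. Then for every linear map $V\colon\NN\to\Dom T$ and every $\tau\in\R$,
\[
\bigl\|\cos(\tau T^{1/2})|_{\NN}-\cos(\tau T_0^{1/2})\bigr\|\le2\|V-I\|+|\tau|\,\|T^{-1/2}(TV-VT_0)\| .
\]
\end{lemma}

\begin{proof}
For $\omega\in\NN$, the function $v(\tau)=V\cos(\tau T_0^{1/2})\omega$ satisfies $v''+Tv=(TV-VT_0)\cos(\tau T_0^{1/2})\omega$, $v(0)=V\omega$, $v'(0)=0$. By Duhamel's formula,
\[
V\cos(\tau T_0^{1/2})-\cos(\tau T^{1/2})V=\int_0^\tau\sin((\tau-\rho)T^{1/2})\,T^{-1/2}(TV-VT_0)\cos(\rho T_0^{1/2})\,d\rho .
\]
Replacing $V$ by $I$ on the left costs at most $2\|V-I\|$.
\end{proof}

From now on $t=\eps r$, where $\eps>0$ and $0<r\le t^0/\eps$. In applications $r$ is the modulus of the frequency. Apply Lemma~\ref{le:duh} at time $\tau/\eps$ with $T=A(t)$, $T_0=t^2S_t$, $V=V_t$. By \eqref{exact}, $TV-VT_0=-t^3Z_tS_t$. The range of this operator lies in $\NN^\perp$, so \eqref{dual} yields
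\begin{equation}\label{reduc}
\bigl\|\cos(\eps^{-1}\tau A(t)^{1/2})|_{\NN}-\cos(\tau rS_t^{1/2})\bigr\|\le C(\eps r+|\tau|\eps^2r^3).
\end{equation}

\subsection{The general case and its refinement}
We have to estimate the operator
\[
E_\eps(r,\tau)=\cos(\eps^{-1}\tau A(\eps r)^{1/2})|_{\NN}-\cos(\tau rS^{1/2})\colon\NN\to\HH .
\]

\begin{theorem}\label{th:abs}
Let $\tau\in\R$, $\eps>0$, and $0<r\le t^0/\eps$.

$1^\circ$. We have $\|E_\eps(r,\tau)\|\le C\eps(r+|\tau|r^2)$.

$2^\circ$. Let $0<c^\circ\le\infty$, and suppose that $N_{jl}=0$ whenever $|\gamma_j-\gamma_l|<nc^\circ$. Then
\[
\|E_\eps(r,\tau)\|\le C(1+1/c^\circ)\,\eps\,(r+|\tau|^{1/2}r^{3/2}).
\]
\end{theorem}

\begin{proof}
Let $Y$ be any operator in $\NN$. By \eqref{expan},
\[
S_t(I+tY)-(I+tY)S=t(N+SY-YS)+O\bigl((1+\|Y\|)t^2\bigr).
\]
Apply Lemma~\ref{le:duh} at time $\tau r$ with $T=S_t$, $T_0=S$, $V=I+tY$, and add \eqref{reduc}. This gives
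\[
\|E_\eps(r,\tau)\|\le C(1+\|Y\|)(\eps r+|\tau|\eps^2r^3)+C|\tau|\eps r^2\|N+SY-YS\| .
\]
For $1^\circ$, take $Y=0$ and use $\eps r\le t^0$.

For $2^\circ$, take the matrix with entries $Y_{jl}=N_{jl}/(\gamma_l-\gamma_j)$ if $N_{jl}\ne0$, and $Y_{jl}=0$ otherwise. Then $N+SY-YS=0$ and $\|Y\|\le n\max|Y_{jl}|\le\|N\|/c^\circ$. Since also $\|E_\eps(r,\tau)\|\le2$, the term $|\tau|\eps^2r^3$ may be replaced by its square root.
\end{proof}

\subsection{The term of first order in $\eps$}
Fix $\tau$ and $r>0$. The function $\varphi(\lambda)=\cos(\tau r\lambda^{1/2})$ is entire, so $\varphi(T)$ depends analytically on the matrix $T$. Put
\begin{equation}\label{G}
G(r)=\frac{d}{d\eps}\,\varphi(S+\eps rN)\Big|_{\eps=0}.
\end{equation}
By \eqref{expan}, $\varphi(S_{\eps r})=\varphi(S)+\eps G(r)+O(\eps^2)$ as $\eps\to0$. Together with \eqref{reduc}, this shows that
\begin{equation}\label{liminf}
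\|G(r)\|\le Cr+\liminf_{\eps\to0}\eps^{-1}\|E_\eps(r,\tau)\| .
\end{equation}
If $\omega,\omega'$ are eigenvectors of $S$ with eigenvalues $\gamma,\gamma'$, then
\begin{equation}\label{DK}
(G(r)\omega,\omega')=r\,(N\omega,\omega')\,\frac{\varphi(\gamma)-\varphi(\gamma')}{\gamma-\gamma'},
\end{equation}
where the quotient means $\varphi'(\gamma)$ if $\gamma=\gamma'$. Indeed, this is immediate for the powers $\lambda^p$ in place of $\varphi$, and one sums the Taylor series. In particular,
\begin{equation}\label{secular}
(G(r)\omega,\omega)=-\tfrac12\,\tau r^2\gamma^{-1/2}\sin(\tau r\gamma^{1/2})\,(N\omega,\omega).
\end{equation}

\section*{Chapter 2. Periodic differential operators}

\section{The Bloch operators and the direct integral}

In the rest of the paper, unless stated otherwise, $C$ depends only on $r_0$, $\alpha_0$, $\alpha_1$, $\|g^{\pm1}\|_{L_\infty}$ and $\|f^{\pm1}\|_{L_\infty}$.

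\subsection{Application of the scheme of Chapter 1}
Let $\HH=L_2(\Omega;\CC^n)$ and $\HH_*=L_2(\Omega;\CC^m)$, with the \emph{weighted} inner products
\[
(u,v)_{\HH}=|\Omega|^{-1}\int_\Omega\langle Qu,v\rangle\,d\x,\qquad (u,v)_{\HH_*}=|\Omega|^{-1}\int_\Omega\langle gu,v\rangle\,d\x .
\]
For $\bt\in\Sph$, take $X_0=b(\D)$ with domain $\widetilde H^1(\Omega;\CC^n)$, and $X_1=b(\bt)$. Then $\|X_1\|\le C$ and
\[
A(t)=Q^{-1}b(\D+\kk)^*g\,b(\D+\kk),\qquad\kk=t\bt .
\]
For $u=\sum_{\pp\in\widetilde\Gamma}u_{\pp}e^{i\langle\pp,\x\rangle}$, Parseval's identity gives
\[
\|X(t)u\|^2\ge\alpha_0\|g^{-1}\|_{L_\infty}^{-1}\sum_{\pp\in\widetilde\Gamma}|\pp+\kk|^2|u_{\pp}|^2 .
\]
So $X_0$ is closed, and $\NN$ is the space $\CC^n$ of constants, with inner product $\langle\overline Q\,\cdot,\cdot\rangle$. If $t\le r_0$, then $|\pp+\kk|\ge r_0\ge t$ for $\pp\ne0$. Hence the last sum dominates the mean values of $t^2|u|^2$ and of $r_0^2|u-\overline u|^2$. Since $\|P^\perp u\|_\HH\le\|u-\overline u\|_\HH$, assumption \eqref{coer} holds with $t^0=r_0$ and $C_*=C$, uniformly in $\bt$. We show the dependence on $\bt$ by writing $S(\bt)$, $E_\eps(r,\tau;\bt)$, and so on.

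\subsection{The effective characteristics}\label{sec:eff}
Let the $(n\times m)$-matrix-valued function $\Lambda\in\widetilde H^1(\Omega)$ be the weak solution of the cell problem
\[
b(\D)^*g\,(b(\D)\Lambda+\mathbf 1_m)=0,\qquad\overline{Q\Lambda}=0 .
\]
Put $\widetilde g=g(b(\D)\Lambda+\mathbf 1_m)$. The effective matrix $g^0$ is the mean value of $\widetilde g$. Comparing with \eqref{cell} at $t=0$, we see that $Z=\Lambda b(\bt)$ and $R=g^{-1}\widetilde g\,b(\bt)$. From $(S\omega,\omega)=(R\omega,X_1\omega)$ and \eqref{N} we obtain
\begin{equation}\label{SN}
\begin{gathered}
S(\bt)=(\overline Q)^{-1}b(\bt)^*g^0b(\bt),\qquad N(\bt)=(\overline Q)^{-1}b(\bt)^*L(\bt)b(\bt),\\
L(\bt)=|\Omega|^{-1}\int_\Omega\bigl(\Lambda^*b(\bt)^*\widetilde g+\widetilde g^{\,*}b(\bt)\Lambda\bigr)\,d\x .
\end{gathered}
\end{equation}
Thus $\overline QN(\bt)$ and $\overline QN_0(\bt)$ are the matrices denoted by $\widehat N_Q(\bt)$ and $\widehat N_{0,Q}(\bt)$ in \cite[Section~10]{DSu1}.

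\subsection{The direct integral expansion}
We use the Gelfand transformation
\[
(\mathcal U\phi)(\kk,\x)=|\Omega|^{-1/2}\sum_{\pp\in\widetilde\Gamma}\widehat\phi(\kk+\pp)e^{i\langle\pp,\x\rangle},\qquad\kk\in\widetilde\Omega,\quad\x\in\Omega .
\]
It maps $L_2(\R^d)$ unitarily onto $L_2(\widetilde\Omega\times\Omega)$, commutes with multiplication by bounded periodic functions, and turns $\D$ into $\D+\kk$ with periodic boundary conditions. Consequently, it expands $f\cos(\tau\A_1^{1/2})f^{-1}$ in the direct integral of the operators $\cos(\tau A(t)^{1/2})$, $\kk=t\bt$. Here we use that multiplication by $f$ is, up to a constant factor, a unitary map of the unweighted space $L_2(\Omega;\CC^n)$ onto $\HH$.

\begin{proposition}\label{pr:fib}
Let $s\ge1$, $\tau\in\R$, $\eps>0$, and
\[
M=\esssup_{0<|\bxi|<r_0/\eps}(1+|\bxi|^2)^{-s/2}\,\|E_\eps(|\bxi|,\tau;\bxi/|\bxi|)\| .
\]
Then $C^{-1}M\le\|\J_\eps(\tau)\|_{H^s\to L_2}\le C(M+\eps)$.
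\end{proposition}

\begin{proof}
Suppose first that $\widehat\phi$ vanishes for $|\bxi|\ge r_0/\eps$. The unitary scaling $\phi\mapsto\eps^{d/2}\phi(\eps\,\cdot)$ turns $\A_\eps$ into $\eps^{-2}\A_1$. The Gelfand transform of the rescaled function does not depend on $\x$: it equals $|\Omega|^{-1/2}\eps^{-d/2}\widehat\phi(\kk/\eps)\in\NN$. The second term in \eqref{Jeps} is the Fourier multiplier $\cos(\tau rS(\bt)^{1/2})$, where $\bxi=r\bt$. Therefore
\[
\|(f^\eps)^{-1}\J_\eps(\tau)\phi\|_{L_2}^2=\int_{|\bxi|<r_0/\eps}\|E_\eps(r,\tau;\bt)\widehat\phi(\bxi)\|_\HH^2\,d\bxi .
\]
So the $(H^s\to L_2)$-norm of $\J_\eps(\tau)$ on such functions lies between $C^{-1}M$ and $CM$. If instead $\widehat\phi$ vanishes for $|\bxi|<r_0/\eps$, then $\|\J_\eps(\tau)\phi\|_{L_2}\le C\|\phi\|_{L_2}\le C\eps\|\phi\|_{H^s}$.
\end{proof}

\section*{Chapter 3. Homogenization problems for hyperbolic equations}

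\section{Approximation of the operator $\cos(\tau\A_\eps^{1/2})$}

\subsection{The general case}
Theorem~\ref{th:abs}($1^\circ$) and Proposition~\ref{pr:fib} with $s=2$ give \eqref{est2} at once.

\begin{theorem}\label{th:gen}
For all $\tau\in\R$ and $\eps>0$,
\[
\|\J_\eps(\tau)\|_{H^2\to L_2}\le C(1+|\tau|)\eps .
\]
\end{theorem}

\subsection{Refinement under additional assumptions}
The following is Condition 11.3 of \cite{DSu1} in our notation.

\begin{condition}\label{cond}
$1^\circ$. $N_0(\bt)=0$ for all $\bt\in\Sph$.

$2^\circ$. If $j\ne l$ and $\gamma_j(\bt_0)=\gamma_l(\bt_0)$ for some $\bt_0$, then $P^{(j)}(\bt)N(\bt)P^{(l)}(\bt)=0$ for all $\bt\in\Sph$.
\end{condition}

Let $\mathcal K$ be the set of pairs $(j,l)$ for which $P^{(j)}NP^{(l)}$ is not identically zero. Under Condition~\ref{cond}, the continuous functions $\gamma_j-\gamma_l$, $(j,l)\in\mathcal K$, have no zeros on the sphere. Hence
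\[
c^\circ:=n^{-1}\min\{|\gamma_j(\bt)-\gamma_l(\bt)|:(j,l)\in\mathcal K,\ \bt\in\Sph\}>0 .
\]
(The number $c^\circ$ of \cite{DSu1} does not exceed this one.) If $N\equiv0$, the condition holds with $\mathcal K=\varnothing$, and we put $c^\circ=\infty$. By the choice of $c^\circ$, Theorem~\ref{th:abs}($2^\circ$) applies for every $\bt$. Proposition~\ref{pr:fib} with $s=3/2$ now gives \eqref{est32}.

\begin{theorem}\label{th:ref}
Suppose that $N\equiv0$ or, more generally, that Condition~{\rm\ref{cond}} holds. Then for all $\tau\in\R$ and $\eps>0$,
\[
\|\J_\eps(\tau)\|_{H^{3/2}\to L_2}\le C(1+1/c^\circ)(1+|\tau|)^{1/2}\eps .
\]
\end{theorem}

\subsection{The sharpness of the result}

\begin{theorem}\label{th:sharp}
Suppose that $N_0(\bt_0)\ne0$ for some $\bt_0\in\Sph$. Let $\tau\ne0$ and $0\le s<2$. Then $\eps^{-1}\|\J_\eps(\tau)\|_{H^s\to L_2}\to\infty$ as $\eps\to0$.
\end{theorem}

\begin{proof}
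The norm is nonincreasing in $s$, so we may take $s\ge1$. Assume that $\eps^{-1}\|\J_\eps(\tau)\|_{H^s\to L_2}$ is bounded along a sequence $\eps\to0$. Then Proposition~\ref{pr:fib} and \eqref{liminf} give
\begin{equation}\label{Gbound}
\|G(r;\bt)\|\le C'(1+r)^s
\end{equation}
for almost all $r\bt\in\R^d$, with $C'$ independent of $r$ and $\bt$. By \eqref{G} and \eqref{SN}, $G$ is continuous in $(r,\bt)$. So \eqref{Gbound} holds for all $r>0$ and all $\bt$.

Since $N_0(\bt_0)\ne0$, some eigenvector $\omega$ of $S(\bt_0)$, with eigenvalue $\gamma$, has $(N(\bt_0)\omega,\omega)\ne0$. Let $r\to\infty$ through the points where $|\sin(\tau r\gamma^{1/2})|=1$. By \eqref{secular}, $\|G(r;\bt_0)\|$ grows at least like $r^2$, contrary to \eqref{Gbound}.
\end{proof}

This completes the proof of the main results.

\begin{remark}
Assumption $2^\circ$ of Condition~\ref{cond} follows from $1^\circ$ if the number of distinct eigenvalues of $S(\bt)$ is constant. Indeed, each set $\{\bt:\gamma_j(\bt)=\gamma_l(\bt)\}$ is then open, closed and symmetric, so it is empty or the whole sphere. For the acoustics operator ($b(\D)=\D$, with $g$ and $Q$ real), $\Lambda$ is purely imaginary and $\widetilde g$ is real. So $N\equiv0$ by \eqref{SN}.
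\end{remark}

\section{Homogenization of the Cauchy problem}

Let $z_\eps$ be the solution of
\[
Q^\eps\partial_\tau^2z_\eps=-b(\D)^*g^\eps b(\D)z_\eps+Q^\eps F,\qquad z_\eps|_{\tau=0}=\phi,\quad\partial_\tau z_\eps|_{\tau=0}=\psi .
\]
Let $z_0$ solve the same problem with $\overline Q$ and $g^0$ in place of $Q^\eps$ and $g^\eps$. Put $\sigma=2$ in the general case, and $\sigma=3/2$ under Condition~\ref{cond}. In the second case $C$ also depends on $c^\circ$.

\begin{corollary}
Let $0\le s\le\sigma$ and $\eta=\bigl((1+|\tau|)^{\sigma-1}\eps\bigr)^{s/\sigma}$. Then $\|\J_\eps(\tau)\|_{H^s\to L_2}\le C\eta$, and
\[
\|z_\eps(\tau)-z_0(\tau)\|_{L_2}\le C\eta\bigl(\|\phi\|_{H^s}+|\tau|\,\|\psi\|_{H^s}+|\tau|\,\|F\|_{L_1((0,\tau);H^s)}\bigr).
\]
\end{corollary}

\begin{proof}
For the first bound, interpolate Theorem~\ref{th:gen} or \ref{th:ref} with $\|\J_\eps(\tau)\|_{L_2\to L_2}\le C$. For the second, use $T^{-1/2}\sin(\tau T^{1/2})=\int_0^\tau\cos(\rho T^{1/2})\,d\rho$ to write
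\[
z_\eps(\tau)-z_0(\tau)=\J_\eps(\tau)\phi+\int_0^\tau\J_\eps(\rho)\psi\,d\rho+\int_0^\tau\!\!\int_0^{\tau-\rho}\J_\eps(\rho')F(\rho)\,d\rho'\,d\rho .\qedhere
\]
\end{proof}

\section{Complement: intersecting branches}

Theorems~\ref{th:ref} and \ref{th:sharp} leave open the case where $N_0\equiv0$ but coupled eigenvalues of the germ meet. Estimate \eqref{reduc} makes this a question about matrices. In this section the constants may also depend on $n$ and on the number $K$ below.

\subsection{A necessary and sufficient condition}

\begin{theorem}\label{th:crit}
Let $3/2\le s<2$ and $\tau\ne0$. Then $\|\J_\eps(\tau)\|_{H^s\to L_2}=O(\eps)$ as $\eps\to0$ if and only if there is a constant $K$ such that
\begin{equation}\label{hold}
|(N(\bt)\omega,\omega')|\le K|\gamma-\gamma'|^{2-s}
\end{equation}
for all $\bt\in\Sph$ and all unit eigenvectors $\omega,\omega'$ of $S(\bt)$, with eigenvalues $\gamma,\gamma'$. In this case $\|\J_\eps(\tau)\|_{H^s\to L_2}\le C(1+|\tau|)^{s-1}\eps$ for all $\tau\in\R$ and $\eps>0$.
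\end{theorem}

\begin{proof}
\emph{Sufficiency.} Put $\alpha=2-s\in(0,1/2]$. Let $e$ be a unit eigenvector of $S_t$ with eigenvalue $\nu$, and put $a_l=|(e,\omega_l)|\le1$, $\delta_l=|\nu-\gamma_l|$. We claim that
\begin{equation}\label{claim}
a_l\delta_l^{1-\alpha}\le Ct,\qquad l=1,\dots,n .
\end{equation}
Let the left-hand side be largest at $l=j$. If $\delta_j\le t^2$, the claim is clear, so let $\delta_j>t^2$. Then $a_l\delta_l^\alpha\le\delta_j^\alpha$ for every $l$. This is obvious if $\delta_l\le\delta_j$, and otherwise $a_l\delta_l^\alpha\le\delta_j^{1-\alpha}\delta_l^{2\alpha-1}\le\delta_j^\alpha$. By \eqref{expan}, $(\nu-\gamma_j)(e,\omega_j)=t(Ne,\omega_j)+O(t^2)$. So \eqref{hold} gives
\[
a_j\delta_j\le Kt\sum_{l=1}^na_l(\delta_j^\alpha+\delta_l^\alpha)+Ct^2\le2nKt\,\delta_j^\alpha+Ct^2 .
\]
Dividing by $\delta_j^\alpha>t^{2\alpha}$, we obtain \eqref{claim}.

The matrix element of $\cos(\tau rS_t^{1/2})-\cos(\tau rS^{1/2})$ between $\omega_l$ and $e$ has modulus
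\[
a_l|\cos(\tau r\nu^{1/2})-\cos(\tau r\gamma_l^{1/2})|\le a_l\min\{2,C|\tau|r\delta_l\}\le Ca_l(|\tau|r\delta_l)^{s-1}\le C\eps|\tau|^{s-1}r^s .
\]
The left-hand side of \eqref{reduc} is at most $2$. So the term $|\tau|\eps^2r^3$ there may be replaced by its power $s-1$, which equals $\eps|\tau|^{s-1}r^st^{2s-3}$. Altogether $\|E_\eps(r,\tau;\bt)\|\le C\eps(r+|\tau|^{s-1}r^s)$, and Proposition~\ref{pr:fib} applies.

\emph{Necessity.} By Theorem~\ref{th:sharp}, $N_0\equiv0$, which settles the case $\gamma=\gamma'$. Let $\gamma\ne\gamma'$, and put $\beta_\pm=|\sqrt\gamma\pm\sqrt{\gamma'}|$. Let $q$ be the largest odd integer not exceeding $\beta_+/\beta_-$, so that $1/3\le q\beta_-/\beta_+\le1$. Take $r=\pi q/(|\tau|\beta_+)$. Then
\[
|\cos(\tau r\sqrt\gamma)-\cos(\tau r\sqrt{\gamma'})|=2\sin\frac{\pi q\beta_-}{2\beta_+}\ge1 .
\]
The bound \eqref{Gbound} holds as in the proof of Theorem~\ref{th:sharp}. Together with \eqref{DK} it gives $|(N\omega,\omega')|\le C'|\gamma-\gamma'|(1+r)^s/r$. For fixed $\tau$, the number $r$ is bounded away from zero and comparable to $|\gamma-\gamma'|^{-1}$, uniformly in $\bt$. This proves \eqref{hold}.
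\end{proof}

As a consequence, the converse of Theorem~\ref{th:sharp} is true.

\begin{corollary}
If $N_0\equiv0$, then $\|\J_\eps(\tau)\|_{H^s\to L_2}\le C(1+|\tau|)^{s-1}\eps$ for some $s<2$.
\end{corollary}

\begin{proof}
We use the \L ojasiewicz inequality \cite[Corollary 2.6.7]{BCR}: if $F_1,F_2$ are continuous semialgebraic functions on a compact semialgebraic set, and $F_1$ vanishes wherever $F_2$ does, then $|F_1|^p\le c|F_2|$ for some $p,c>0$. The tuples $(\bt,\gamma,\gamma',\omega,\omega')$ in \eqref{hold} form such a set. Taking $F_1=|(N(\bt)\omega,\omega')|$ and $F_2=\gamma-\gamma'$, we get \eqref{hold} for $s$ close enough to $2$.
\end{proof}

\subsection{Example}
Condition \eqref{hold} with $s=3/2$ is strictly weaker than Condition~\ref{cond}, as the following variant of \cite[Example 8.7]{DSu1} shows.

\begin{example}
Let $d=n=2$, $m=3$, $\Gamma=(2\pi\mathbb Z)^2$, $f=\mathbf 1_2$, and
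\[
b(\D)u=\bigl(D_1u_1,\ \tfrac12(D_2u_1+D_1u_2),\ D_2u_2\bigr),\qquad g=\diag\bigl\{1,\ 4(1+\tfrac12\sin x_1)^{-1},\ 2+\cos x_1\bigr\}.
\]
The only nonzero entry of $\Lambda$ is $\Lambda_{22}=-i\cos x_1$, and $\widetilde g=\diag\{1,4,2+\cos x_1\}$. By \eqref{SN},
\[
S(\bt)=\begin{pmatrix}1&\theta_1\theta_2\\ \theta_1\theta_2&1+\theta_2^2\end{pmatrix},\qquad N(\bt)=\frac{\theta_2^3}{4}\begin{pmatrix}0&i\\-i&0\end{pmatrix}.
\]
Here $\gamma_2-\gamma_1=|\theta_2|(1+3\theta_1^2)^{1/2}$. In a real eigenbasis of $S(\bt)$ we have $N_{11}=N_{22}=0$ and $|N_{12}|=|\theta_2|^3/4$. The two branches are coupled and meet at $\theta_2=0$, so Condition~\ref{cond} fails. Nevertheless \eqref{hold} holds with $s=3/2$, and hence so does \eqref{est32}.
\end{example}

\end{document}
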